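\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathrm E}
\newcommand{\I}{\mathrm I}
\newcommand{\T}{\mathcal T}
\newcommand{\Mo}{\mathsf M}
\newcommand{\ee}{\mathsf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
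\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Normality and uniqueness in dynamical plasticity]{Normality is necessary for uniqueness\\ in dynamical perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that three--dimensional dynamical perfect plasticity has at most one strong solution for every load if and only if the flow rule is associated. The elasticity is isotropic, and the yield surface is any smooth strictly convex one, either bounded or pressure--insensitive. For every non--associated flow rule we construct a load under which a body initially at rest can either stay elastic or yield. In the pressure--insensitive case the load and both motions are $C^\infty$ with compact support, and no hardening law restores uniqueness. We also exhibit non--associated flow rules for which smooth solutions are unique, so that smooth counterexamples do not exist in general.
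\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the flow rules for which the motion of an elastic, perfectly plastic body is determined by its data. Let $\Omega\subset\R^3$ be the reference configuration and $f$ the body load. At small strains the displacement $u$, the plastic strain $p$ and the stress $\sigma$ obey
\begin{subequations}\label{eq:intro}
\begin{equation}
\ddot u-\diver\sigma=f,\qquad \sigma=\A(\E u-p)\in\K ,
\end{equation}
where $\A$ is Hooke's tensor and $\K$ is a closed convex set of symmetric matrices. Plastic flow occurs only on the yield surface $\partial\K$, along a given direction field $m$:
\begin{equation}
\dot p=\gamma\, m(\sigma),\qquad \gamma\ge0,\qquad \gamma=0\ \text{ where }\sigma\notin\partial\K .
\end{equation}
\end{subequations}
The flow rule is \emph{associated}, or satisfies \emph{normality}, if $m$ is everywhere a positive multiple of the outer normal $n$ to $\K$.

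Normality is the basis of the classical uniqueness theorems \cite{Dru}. Under this assumption the dynamical problem was shown to be well posed by Anzellotti and Luckhaus \cite{AL}, and by Babadjian and Mora \cite{BMo} for general $\K$. Following \cite{DLS,BMi}, Babadjian and Crismale \cite{BC} treated it as a Friedrichs system with a convex constraint, with the dissipative boundary conditions
\begin{equation}\label{eq:bc}
S\dot u+\sigma\nu=0\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
All these uniqueness proofs rest on the monotonicity, or the convexity, that normality provides. However, normality is not a requirement of thermodynamics \cite{Man}, and the usual models of soils, rocks and concrete violate it. The mathematical theory of such models has concentrated on existence for regularized problems, see e.g.\ \cite{BFM,SV}.

Whether normality is also \emph{necessary} for uniqueness has long been debated. Sandler and Rubin \cite{SR} observed that, without it, plastic waves may be faster than elastic ones. They deduced a family of plane pulses growing out of a uniformly prestressed state, and the instability was asserted to occur for every non--associated model. Their example is analysed in detail in \cite{PBB}; for related results on wave speeds and ill--posedness see \cite{BD,GG,VP}. The pulses are one--dimensional, have infinite energy as three--dimensional motions, and use constant tangent moduli. Stoughton and Yoon \cite{SY} argued that they depend on these restrictions on the constitutive law and on the perturbation. To our knowledge, no general converse of the uniqueness theorem has been proved for the nonlinear problem \eqref{eq:intro}.

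We prove three results.
\begin{enumerate}
\item Theorem~\ref{thm:iff} is that converse. For a smooth strictly convex yield surface, bounded or pressure--insensitive, \emph{uniqueness of strong solutions is equivalent to normality}. If normality fails at a single point of $\partial\K$, by however little, then some $f\in C^\infty([0,T];L^2)$ produces two motions from the stress--free state of rest.
\item Theorem~\ref{thm:smooth} gives an algebraic condition under which the load and both motions are $C^\infty$. It holds for every non--associated rule on a pressure--insensitive surface as above, \emph{with arbitrary hardening}. It also covers the usual non--associated Drucker--Prager and Mohr--Coulomb models.
\item Theorem~\ref{thm:unique} shows that smooth solutions are unique for a class of non--associated rules. Thus the assertion that every such rule destroys uniqueness is true for strong solutions and false for smooth ones.
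\end{enumerate}
The counterexamples vanish near $\partial\Omega$, so they apply to Dirichlet, Neumann and mixed conditions as well as to \eqref{eq:bc}. Their loads are specially designed, and we make no claim about generic loads.

\medskip

Let us describe the construction. One of the two motions is purely elastic. The difference $\tau$ of the stresses is then the linear elastodynamic response to the plastic strain of the other motion. Where that motion flows, its stress lies on $\partial\K$ while the elastic stress lies in $\K$, which to first order means $n:\tau\ge0$. We therefore look for a plastic flow whose \emph{own} stress field satisfies $n:\tau>0$ wherever it is active. Under normality this contradicts the energy identity.

We concentrate the flow on a thin sheet moving with a characteristic speed, possibly zero. Inside the sheet the response is algebraic to leading order, as for a flat Eshelby inclusion \cite{Esh} or a progressing wave \cite{Lax}. When normality fails, this algebraic relation allows a tiny ambient stress to trigger a much larger plastic strain. For some materials a single point of $\partial\K$ suffices. For the others all plastic wave speeds may be in the usual order, and the gain comes from alternating between two points of $\partial\K$. The residual stress left by one sheet then triggers the next, and infinitely many sheets accumulate backwards in time at one point. Finally, a fixed point argument produces a displacement that holds the stress exactly on the yield surface in each sheet.

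Two ideas are borrowed from finite--dimensional non--smooth dynamics. The backward accumulation of events appears in the counterexamples for impact problems \cite{Sch,Bal}. Choosing the difference of two solutions first, and the data afterwards, is the method of Mandelbaum's counterexample for the oblique Skorokhod problem, see \cite{Bass}.

\medskip

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:model} presents the model and its hyperbolic structure. The non--uniqueness theorems are stated and proved in Section~\ref{sec:non}. Section~\ref{sec:uni} contains the uniqueness theorem.

\section{Notation and preliminaries}\label{sec:not}

\subsection{Linear algebra}
We write $\M$ for the symmetric $3\times3$ matrices with the scalar product $q:q'=\tr(qq')$, and $q_D$ for the deviatoric part of $q$. We set $v\odot\xi=(v\otimes\xi+\xi\otimes v)/2$ and $\E u=(\nabla u+\nabla u^T)/2$. A matrix is \emph{indefinite} if it has eigenvalues of both signs. Given $\xi\in\Sp$, we put $\hat\I=\I-\xi\otimes\xi$ and call $\hat q=\hat\I q\hat\I$ the in--plane part of $q$.

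\subsection{Functional spaces}
We omit target spaces from the notation. Besides the standard product and composition estimates in $H^s$ \cite{Tay}, we use the inequality
\begin{equation}\label{eq:sob}
\|g\|_{L^\infty(\R^3)}\le C\sum_{\nu\in\{0,1\}^3}\|\partial^\nu g\|_{L^2(\R^3)},
\end{equation}
which follows from the one--dimensional Sobolev inequality in each variable. We also recall that a Fourier multiplier which is smooth off the origin and homogeneous of degree $0$ acts as a constant plus a principal value convolution. The kernel is smooth off the origin, homogeneous of degree $-3$, and has zero mean on $\Sp$ \cite[Chapter III, Theorem 6]{Ste}.

For smooth compactly supported functions, $\phi\succ\phi'$ means that $0\le\phi\le1$ and $\phi=1$ on $\supp\phi'$.

\section{Description of the model}\label{sec:model}

\subsection{Small strain dynamic plasticity}
We allow $k\ge0$ hardening variables $z\in\R^k$. Perfect plasticity is the case $k=0$. The equations are
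\begin{equation}\label{eq:model}
\begin{cases}
\ddot u-\diver\sigma=f,\qquad \sigma=\A(\E u-p),\\
\dot p=\gamma\,m(\sigma,z),\qquad \dot z=\gamma\,h(\sigma,z),\\
\gamma\ge0,\qquad\Phi(\sigma,z)\le0,\qquad\gamma\,\Phi(\sigma,z)=0,
\end{cases}
\end{equation}
and the following hypotheses are in force.

\medskip
\noindent$(H_1)$ {\bf Domain and boundary condition.} The set $\Omega\subset\R^3$ is bounded, open and Lipschitz, $T>0$, and $S\in L^\infty(\partial\Omega;\M)$ is nonnegative.

\medskip
\noindent$(H_2)$ {\bf Elasticity.} $\A q=\lambda(\tr q)\I+2\mu q$, with $\mu>0$ and $3\lambda+2\mu>0$.

\medskip
\noindent$(H_3)$ {\bf Plasticity.} The yield function $\Phi\colon\M\times\R^k\to\R$ is locally Lipschitz, $\Phi(\cdot,0)$ is convex, and $\Phi(0,0)<0$. The maps $m$ and $h$ are defined on $\{\Phi=0\}$, with values in $\M$ and $\R^k$. We set $\K=\{\Phi(\cdot,0)\le0\}$.

\medskip
When $k=0$ only $\K$ matters, and one may take for $\Phi$ its gauge minus one. By convexity,
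\begin{equation}\label{eq:margin}
\Phi(\sigma,0)\le\delta\,\Phi(0,0)\quad\text{for }\sigma\in(1-\delta)\K,\quad 0\le\delta\le1 .
\end{equation}

\begin{definition}
A \emph{strong solution} is a triple $(u,p,z)$ with
\begin{gather*}
u\in C^2([0,T];L^2(\Omega))\cap C^1([0,T];H^1(\Omega)),\\
(p,z)\in C^1([0,T];L^2(\Omega)),\qquad\sigma\in C([0,T];H^1(\Omega)),
\end{gather*}
which satisfies \eqref{eq:model} a.e.\ for some measurable $\gamma$, the boundary condition \eqref{eq:bc}, and the initial condition $(u,\dot u,p,z)(0)=0$. It is \emph{elastic} if $p=0$ and $z=0$.
\end{definition}

\begin{definition}
A point $\bar\sigma\in\partial\K$ is a \emph{regular state} if $\Phi$ is $C^\infty$ near $(\bar\sigma,0)$, if $m$ and $h$ extend smoothly to a neighbourhood of this point, and if $n=D_\sigma\Phi(\bar\sigma,0)$ and $m=m(\bar\sigma,0)$ satisfy
$$n:\A m>0,\qquad\det(\A n)\ne0 .$$
\end{definition}

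The inequality $n:\A m>0$ is the usual condition for a strain history to determine the stress history in perfect plasticity. At a regular state, $n:\bar\sigma\ge-\Phi(0,0)>0$ by convexity.

\subsection{The hyperbolic structure}
Endow $\R^3\times\M$ with the product $\langle(v,\sigma),(v',\sigma')\rangle=v\cdot v'+\A^{-1}\sigma:\sigma'$. The operators
$$A_\xi(v,\sigma)=-\big(\sigma\xi,\A(v\odot\xi)\big)=\sum_i\xi_iA_i(v,\sigma)$$
are symmetric, and $U=(\dot u,\sigma)$ solves the Friedrichs system $\partial_tU+\sum_iA_i\partial_iU=(f,-\A\dot p)$.

For $\xi\in\Sp$ the eigenvalues of $A_\xi$ are $0$, $\pm c_S$ and $\pm c_P$, where $c_S^2=\mu<c_P^2=\lambda+2\mu$. The kernel is $\{(0,\tau):\tau\xi=0\}$. For $c\ne0$ the eigenvectors are $(v,-\A(v\odot\xi)/c)$, with $v\parallel\xi$ if $|c|=c_P$ and $v\perp\xi$ if $|c|=c_S$. A \emph{mode} is a pair $(c,\xi)$ with $c$ an eigenvalue of $A_\xi$. We denote by $P_{c,\xi}$ the orthogonal projection onto the eigenspace, and by $\Q_{c,\xi}q$ the stress component of $P_{c,\xi}(0,\A q)$. Thus
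$$q':\Q_{c,\xi}q=\big\langle P_{c,\xi}(0,\A q),(0,\A q')\big\rangle$$
is symmetric and nonnegative, $\Q_{-c,\xi}=\Q_{c,\xi}$, and $\sum_c\Q_{c,\xi}=\A$. From the eigenspaces one computes
\begin{align}
q':\Q_{c_P,\xi}q&=\tfrac1{2c_P^2}\,\big((\A q)\xi\cdot\xi\big)\big((\A q')\xi\cdot\xi\big),\label{eq:QP}\\
q':\Q_{0,\xi}q&=2\mu\,\hat q:\hat q'+\bar\lambda\tr\hat q\,\tr\hat q',\qquad\bar\lambda=\frac{2\mu\lambda}{\lambda+2\mu}.\label{eq:Q0}
\end{align}
Since $\mu+\bar\lambda>0$, the form \eqref{eq:Q0} is a scalar product on in--plane matrices.

The numbers $n:\Q_{c,\xi}m$ govern everything below. They are nonnegative under normality. For $k=0$ they are the residues in the equation $\sum_c(n:\Q_{c,\xi}m)/(V-c)=0$ for the speed $V$ of plastic waves. A negative residue at $c=c_P$ yields a root $V>c_P$, which is the situation of \cite{SR}. A negative residue at $c=0$ is related to strain localization \cite{RR}.

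Finally, for a plastic strain rate $q\in C_c^\infty(\R^3\times\R;\M)$, let $W=(v,\tau)$ be the solution of
\begin{equation}\label{eq:lin}
\partial_tW+\sum_iA_i\partial_iW=-(0,\A q)\quad\text{in }\R^3\times\R
\end{equation}
that vanishes in the distant past, and write $\T[q]=\tau$. It is smooth, propagates with speed at most $c_P$, and satisfies
\begin{equation}\label{eq:energy}
\|W(t)\|_{H^s}\le C\int_{-\infty}^t\|q(t')\|_{H^s}\de t'\qquad(s\ge0).
\end{equation}

\section{Non--uniqueness}\label{sec:non}

\subsection{The results}
We consider two classes of elasticity sets, both with $0$ as an interior point:
\begin{itemize}
\item[(I)] $\K$ is compact and strictly convex, with $C^\infty$ boundary;
\item[(II)] $\K=\{\sigma:\sigma_D\in K\}$, where $K$ is a compact strictly convex body with $C^\infty$ boundary in the space of deviators, as in the von Mises and Hill criteria.
\end{itemize}

\begin{theorem}\label{thm:iff}
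Let $k=0$, let $\K$ be of class {\rm(I)} or {\rm(II)}, and let $m\in C^\infty(\partial\K;\M)$ satisfy $n:\A m>0$. The following are equivalent:
\begin{itemize}
\item[(a)] the flow rule is associated;
\item[(b)] for every $f\in H^1(0,T;L^2(\Omega))$ there is at most one strong solution.
\end{itemize}
If {\rm(a)} fails, there are $f\in C^\infty([0,T];L^2(\Omega))$ and two strong solutions with different stresses, one of which is elastic. Both have $u\in C^\infty([0,T];H^2(\Omega))$ and bounded stress, are supported in a compact subset of $\Omega\times(0,T]$, and are $C^\infty$ outside one point of space--time.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Suppose that, at some regular state, one of the following holds:
\begin{itemize}
\item[(a)] $k=0$, and $n:\Q_{c,\xi}m<0$ for some mode $(c,\xi)$;
\item[(b)] $k$ is arbitrary, $\A n$ is indefinite, and $m$ is not a multiple of $n$.
\end{itemize}
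Then there are $f\in C_c^\infty(\Omega\times(0,T])$ and two strong solutions in $C_c^\infty(\Omega\times(0,T])$ with different stresses, one of which is elastic.
\end{theorem}

\begin{remark}\label{rem:examples}
Condition (b) involves neither $h$ nor $D_z\Phi$, so it allows arbitrarily strong hardening. If $\K$ is of class (II), then $\A n=2\mu n$ is trace--free and hence always indefinite. Condition (a) applies to the two standard models of geomechanics.

\emph{Drucker--Prager.} Here $\Phi=|\sigma_D|+\alpha\tr\sigma-1$, $n=s+\alpha\I$ and $m=s+\beta\I$, where $s=\sigma_D/|\sigma_D|$ can be any unit deviator. Let $\alpha,\beta\ge0$ be distinct, with $\min(\alpha,\beta)<1/\sqrt6$. Choose $\omega<1/\sqrt6$ strictly between them, and a unit deviator $s=\omega(3\xi\otimes\xi-\I)+v\odot\xi$ with $v\perp\xi$. Then $\hat n=(\alpha-\omega)\hat\I$ and $\hat m=(\beta-\omega)\hat\I$, so $n:\Q_{0,\xi}m<0$. A small change of $s$ makes $\A n$ invertible.

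\emph{Mohr--Coulomb.} On a face, $n=\mathrm{diag}(1,0,-\alpha)$ and $m=\mathrm{diag}(1,0,-\beta)$ with $0<\alpha<\beta\le1$. These states are regular if $\lambda(1-\alpha)\notin\{0,2\mu\alpha\}$. For $\xi=(-\sin\phi,0,\cos\phi)$ with $\alpha<\cot^2\phi<\beta$, the matrices $\hat n$ and $\hat m$ are negative multiples of each other, so $n:\Q_{0,\xi}m<0$.
\end{remark}

Both theorems follow from one construction, carried out in Subsection~\ref{sub:cascade} with the tools of Subsection~\ref{sub:tools}. They are deduced from it in Subsection~\ref{sub:proofs}.

\subsection{Some technical results}\label{sub:tools}
We first describe the stress that remains after the waves emitted by a plastic event have passed. Let $\Gamma(x)$, for $x\ne0$, be the kernel of the multiplier $-\Q_{0,\xi/|\xi|}$. It is real, smooth and homogeneous of degree $-3$.

\begin{lemma}\label{lem:residual}
{\rm(i)} If $0<|x-x'|<c_S(t-t')$ for all $(x',t')\in\supp q$, then
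$$\T[q](x,t)=\iint\Gamma(x-x')\,q(x',t')\de x'\de t' .$$
{\rm(ii)} If $q,q'\in\M\setminus\{0\}$ are not both multiples of $\I$, then $q':\Gamma(\ee)q>0$ for some $\ee\in\Sp$.
\end{lemma}

\begin{proof}
(i) By Duhamel's formula, $\T[q](t)$ is the integral over $t'<t$ of the multiplier
$$-\Q_{0,\xi/|\xi|}-2\sum_{c\in\{c_S,c_P\}}\cos\big(c(t-t')|\xi|\big)\,\Q_{c,\xi/|\xi|}$$
applied to $q(t')$. By \eqref{eq:QP}, \eqref{eq:Q0} and $\sum_c\Q_{c,\xi}=\A$, each entry of $\Q_{c,\xi/|\xi|}$ has the form $B(\xi)/|\xi|^4$, with $B$ a homogeneous quartic polynomial. The function $-|x|/8\pi$ is a fundamental solution of $\Delta^2$. Hence the kernel of $\cos(ct|\xi|)B(\xi)/|\xi|^4$ is $B(\partial)\phi$, where $\phi$ solves the wave equation of speed $c$ with data $(-|x|/8\pi,0)$. Explicitly,
$$\phi=-\frac{(\varrho+ct)^2+(\varrho-ct)|\varrho-ct|}{16\pi\varrho},\qquad\varrho=|x| .$$
This equals $-ct/4\pi$ for $\varrho<ct$, so $B(\partial)\phi=0$ there. Only the first multiplier contributes.

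(ii) The function $q':\Gamma q$ has zero mean on $\Sp$, and it vanishes identically only if $q':\Q_{0,\xi}q$ is constant in $\xi$. Suppose that this is the case. By \eqref{eq:Q0}, the quartic $|\xi|^4\,q':\Q_{0,\xi/|\xi|}q$ is congruent to $(2\mu+\bar\lambda)(q\xi\cdot\xi)(q'\xi\cdot\xi)$ modulo $|\xi|^2$. The irreducible polynomial $|\xi|^2$ must then divide one of the two factors, so one of the matrices, say $q$, is a multiple of $\I$. Now \eqref{eq:Q0} is a nonzero multiple of $\tr q'-q'\xi\cdot\xi$. Thus $q'$ is a multiple of $\I$ too, which was excluded.
\end{proof}

The next estimate involves no derivative across the sheet. This is what makes its right--hand side small for thin sheets.

\begin{lemma}\label{lem:sheet}
Let $(c,\xi)$ be a mode. Use the coordinates $y=x-x_0-c(t-t_0)\xi$ in an orthonormal basis with first vector $\xi$, and let $D=(\partial_t,\partial_{y_2},\partial_{y_3})$, with $\partial_t$ taken at fixed $y$. If $q=0$ for $t\le t_0$, then for $t_0\le t\le t_0+1$,
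$$\sup_y\Big|\T[q](y,t)+\Q_{c,\xi}\int_{t_0}^tq(y,t')\de t'\Big|\le C\sup_{t'\le t}\sum_{|\nu|\le4}\|D^\nu q(t')\|_{L^2}.$$
\end{lemma}

\begin{proof}
Let $[q]$ be the supremum on the right, $P=P_{c,\xi}$, $W^\perp=W-PW$ and $F=-(0,\A q)$. In the new coordinates \eqref{eq:lin} reads
$$\partial_tW+(A_1-c)\partial_1W+A_2\partial_2W+A_3\partial_3W=F .$$
Up to time $t$, the energy estimate gives $\|D^\nu W\|_{L^2}\le C[q]$ for $|\nu|\le4$. As $A_1-c$ is invertible on $\ker P$, the equation then gives $\|\partial_1D^\nu W^\perp\|_{L^2}\le C[q]$ for $|\nu|\le3$. By \eqref{eq:sob}, the functions $W^\perp$, $\partial_2W^\perp$ and $\partial_3W^\perp$ are bounded by $C[q]$.

Differentiate $A_\xi P_{c,\xi}=cP_{c,\xi}$ along the sphere and multiply on the left by $P$. This gives $PA_2P=PA_3P=0$. Therefore $\partial_tPW=PF-PA_2\partial_2W^\perp-PA_3\partial_3W^\perp$, and we conclude by integrating in time.
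\end{proof}

The last lemma brings a ball to a prescribed point of the yield surface by a localized elastic deformation.

\begin{lemma}\label{lem:plateau}
For each regular state $\bar\sigma$ there is $V\in C_c^\infty(\R^3;\R^3)$ such that $\A\E V\in\K$ everywhere and $\A\E V=\bar\sigma$ in the unit ball.
\end{lemma}

\begin{proof}
Put $\N=\A n$ and $\bar e=\A^{-1}\bar\sigma$, and note that $n:\A\E w=\diver(\N w)$ for every vector field $w$. Let $\phi(\varrho)=e^{-1/(\varrho-1)}$ for $\varrho>1$ and $\phi=0$ otherwise. The field $w_1=\phi(|x|)\N^{-1}x/|x|^3$ satisfies $\diver(\N w_1)=\phi'(|x|)/|x|^2>0$ for $|x|>1$, and $|\nabla w_1|\le C\diver(\N w_1)$ for $|x|\le2$. Let $\vartheta$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$, and set
$$w=R_1\big(1-\vartheta(|x|/R_2)\big)w_1+\vartheta(|x|)\,\bar ex .$$
Choose $R_1$ so large that $\diver(\N w)>0$ for $2\le|x|\le3$. Since $\diver(\N\bar ex)=n:\bar\sigma>0$, this positivity persists for $3\le|x|\le2R_2$. It also holds for $|x|\ge2R_2$ if $R_2$ is large, because there the first term of $w$ has gradient $O(R_1R_2^{-3})$. Consequently $\nabla w$ is bounded and $\diver(\N w)\ge\epsilon|\nabla w|$ on $\R^3$, for some $\epsilon>0$. For small $s>0$, Taylor's formula gives
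$$\Phi(\bar\sigma-s\A\E w,0)\le-s\epsilon|\nabla w|+Cs^2|\nabla w|^2\le0 .$$
The field $\bar ex-sw$ thus has its stress in $\K$. It equals $\bar ex$ for $|x|\le1$ and $(1-s)\bar ex$ for $|x|\ge3R_2$. Let $V$ be its product with a cut--off $0\le\zeta\le1$ that equals $1$ for $|x|\le3R_2$. In the remaining region the stress is $\zeta(1-s)\bar\sigma+O(|x||\nabla\zeta|)$. The segment $[0,(1-s)\bar\sigma]$ is interior to $\K$, and a logarithmic cut--off makes $|x||\nabla\zeta|$ as small as we wish.
\end{proof}

\subsection{The cascade}\label{sub:cascade}
The construction requires the following finite--dimensional data.

\begin{definition}\label{def:amp}
An \emph{amplifier} consists of a mode $(c,\xi)$, regular states $\sigma_0,\sigma_1,\sigma_2$ with normals $n_a$ and flow directions $m_a$, numbers $\theta_0\ge0$ and $\theta_1,\theta_2>0$, and a vector $\ee\in\Sp$. With the notation
$$\Q=\Q_{c,\xi},\qquad\bar m=\theta_1m_1+\theta_2m_2,\qquad\tau_*=\Gamma(\ee)\bar m,$$
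they must satisfy
\begin{subequations}\label{eq:amp}
\begin{align}
-\,n_a:\Q\bar m&>0&&\text{for }a=1,2,\label{eq:amp1}\\
n_0:(\tau_*-s\Q m_0)&>0&&\text{for }0\le s\le\theta_0,\label{eq:amp2}\\
n_a:(\tau_*-\theta_0\Q m_0)&>0&&\text{for }a=1,2.\label{eq:amp3}
\end{align}
\end{subequations}
The amplifier is \emph{simple} if the three states coincide. We require $c=0$ if it is not simple, and $c\ne0$ if $k>0$.
\end{definition}

In the proof, $\tau_*$ is the ambient stress left by earlier sheets. Flow in the state $\sigma_0$, allowed by \eqref{eq:amp2}, converts it into a stress that activates $\sigma_1$ and $\sigma_2$, by \eqref{eq:amp3}. Alternating flow in these two states is then self--reinforcing, by \eqref{eq:amp1}.

\begin{proposition}\label{prop:cascade}
If an amplifier exists, there are a load and two strong solutions with all the properties listed at the end of Theorem~\ref{thm:iff}. If the amplifier is simple, they belong to $C_c^\infty(\Omega\times(0,T])$.
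\end{proposition}

\begin{proof}
Let $\epsilon_0>0$ be a lower bound for the left--hand sides in \eqref{eq:amp}. Fix $\kappa\in(0,1]$ and $L\in\mathbb N$ such that
\begin{equation}\label{eq:kappa}
\kappa\sum_{a'=1,2}\theta_{a'}|n_a:\Q m_{a'}|\le\frac{\epsilon_0}2\quad(a=1,2),\qquad(1+\kappa)^L\ge2^{39},
\end{equation}
and put $\Lambda_i=(1+\kappa)^i$. We build one sheet for each large integer $j$, with larger $j$ occurring earlier. Constants are independent of $j$, and $o(\cdot)$ refers to $j\to\infty$. The letter $\Mo$ denotes any bound of the form $C2^{Cj}$, where $C$ may depend on the number of derivatives being estimated. We assume that $0\in\Omega$, and we place the accumulation time at $t=0$; time is translated back in Step~3.

\step{Step 1: The sheets.}
Set
$$r_j=2^{-j},\qquad x_j=r_j\ee,\qquad B_j=B(x_j,r_j^2),\qquad I_j=\big[\tfrac1{j+1},\tfrac1j\big].$$
The balls $B_j$ are disjoint for large $j$. Let $t_j$ be the midpoint of $I_j$. Let $d_j=j^{-3}$ if $c=0$, and $d_j=r_j^3$ otherwise. Divide $[t_j,t_j+d_j]\subset I_j$ into equal consecutive \emph{slots} $J_0,\dots,J_{2Lj}$. To the slot $J_l$ we attach a cycle number $i(l)=\lceil l/2\rceil$, a state $a(l)$ and a weight $b_l$:
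$$a(0)=0,\quad a(2i-1)=1,\quad a(2i)=2,\qquad b_0=\theta_0,\quad b_l=\kappa\Lambda_{i(l)-1}\theta_{a(l)}\quad(l\ge1).$$
Inside $J_l$ we simply write $a$ for $a(l)$. By rescaling fixed profiles, choose functions of time $\beta_l\succ\eta_l\succ\rho_l\ge0$, supported in the interior of $J_l$, with $\int\rho_l=1$.

Use the coordinates $y=x-x_j-c(t-t_j)\xi$ of Lemma~\ref{lem:sheet}, and consider the thin box
$$\mathcal R=\{|y_1|\le r_j^{32},\ |y_2|\le r_j^3,\ |y_3|\le r_j^3\},\qquad|\mathcal R|=8r_j^{38}.$$
Choose cut--offs $\tilde\psi_0\succ\psi_0\succ\tilde\psi_1\succ\psi_1\succ\dots\succ\tilde\psi_{Lj}\succ\psi_{Lj}$ in the variable $y$, with values in $[0,1]$, equal to $1$ on $\mathcal R$ and supported in $2\mathcal R$. With equally spaced transition layers, each derivative in $y_1$ costs a factor $Cjr_j^{-32}$, and each derivative in $y_2$ or $y_3$ a factor $Cjr_j^{-3}$. Define
$$\gamma_j=\alpha_j\sum_lb_l\,\rho_l(t)\,\psi_{i(l)}(y),\qquad\chi_j=\sum_l\eta_l(t)\,\tilde\psi_{i(l)}(y),\qquad\bar q_j=\gamma_j\,m_a .$$
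Then $\chi_j\succ\gamma_j$, and for large $j$ the spatial support of $\chi_j$ lies in the concentric ball $\frac14B_j$.

It remains to choose the amplitudes $\alpha_j>0$. By \eqref{eq:kappa},
$$\mathfrak m_j:=\sum_{i=1}^{Lj}\kappa\Lambda_{i-1}\int\psi_i\de y\ \ge\ 8r_j^{38}(\Lambda_{Lj}-1)\ \ge\ 2^j,$$
and $\mathfrak m_j\le\Mo$. We define the amplitudes, starting from any value, by
\begin{equation}\label{eq:alpha}
\alpha_{j+1}\,\mathfrak m_{j+1}=r_{j+1}^3\,\alpha_j,\qquad\text{and we set}\quad\delta_j=\sqrt{\alpha_j}.
\end{equation}
Thus $\alpha_{j+1}\le16^{-j}\alpha_j$ and $\alpha_j\le\Mo\alpha_{j+1}$. In particular $\Mo\delta_j^\epsilon\to0$ for every $\epsilon>0$. Moreover
\begin{equation}\label{eq:mass}
\iint\bar q_j=\alpha_j\mathfrak m_j(\bar m+o(1)),\qquad\iint|\bar q_j|\le C\alpha_j\mathfrak m_j,\qquad\|\gamma_j\|_{H^s(\R^4)}\le\Mo\alpha_j .
\end{equation}

\step{Step 2: Holding the stress on the yield surface.}
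We claim that for large $j$ there are smooth functions $w_j$ and $\pi_j=(q_j,\zeta_j)$, with values in $\R^3$ and $\M\times\R^k$, as follows. The function $w_j$ is supported in $B_j\times\bigcup_l\supp\eta_l$, the function $\pi_j$ in $\supp\gamma_j$, and for all $s$,
\begin{equation}\label{eq:bounds}
\|w_j\|_{H^s(\R^4)}\le\Mo\delta_j,\qquad\|\pi_j\|_{H^s(\R^4)}\le\Mo\alpha_j,\qquad\|q_j-\bar q_j\|_{H^s(\R^4)}\le\Mo\alpha_j\delta_j .
\end{equation}
Furthermore, on each $B_j\times J_l$ the fields
\begin{equation}\label{eq:sigma}
(p,z)=\int_{-\infty}^t\pi_j\de t'\ \text{ (at fixed $x$)},\qquad\sigma=(1-\delta_j)\sigma_a+\A(\E w_j-p)
\end{equation}
satisfy, for some constant $c_0>0$,
\begin{equation}\label{eq:steer}
\pi_j=\gamma_j\,(m,h)(\sigma,z),\qquad\Phi(\sigma,z)\le-c_0\delta_j(1-\chi_j),\qquad\Phi(\sigma,z)=0\ \text{ where }\chi_j=1 .
\end{equation}

To prove this, drop the index $j$ and put $\N_a=\A n_a$. Let $\varphi\in C_c^\infty(B)$ be a rescaled cut--off equal to $1$ on $\frac12B$. We look for $w$ in the form
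$$w=\varphi\,\N_a^{-1}\nabla\Delta^{-1}g,$$
where $g$ is a scalar function supported in $\supp\chi$ and $\Delta^{-1}$ is the Newtonian potential in $x$. On the cylinder $Z_l=\frac12B\times J_l$ we then have $n_a:\A\E w=g$. Define $(p,z,\sigma)$ by \eqref{eq:sigma}. Taylor's formula gives, on $Z_l$,
\begin{equation}\label{eq:G}
G:=g-\Phi(\sigma,z)=\delta\,n_a:\sigma_a+\N_a:p-D_z\Phi(\sigma_a,0)z-R_a(\sigma-\sigma_a,z),
\end{equation}
where $R_a$ is smooth near $0$ and vanishes there to second order. We solve for $Y=(g,\pi)$ the equation
$$Y=\mathcal F(Y):=\big(\chi G,\ \gamma\,(m,h)(\sigma,z)\big).$$
Let $X_s$ be the space of $Y\in H^s(\R^4)$ supported in $\supp\chi$, with the norm $\|Y\|_s=\|g\|_{H^s}+\delta^{-1}\|\pi\|_{H^s}$.

Fix an integer $s\ge4$. The operator $\nabla^2\Delta^{-1}$ is bounded on $H^s(\R^4)$. By scaling, the product, composition and embedding estimates hold on $Z_l$ with constants $\Mo$. For $\|Y\|_s\le\delta^{3/4}$ we therefore have $\|(\sigma-\sigma_a,z)\|_{H^s(Z_l)}\le\Mo\delta^{3/4}$. Also $\|(p,z)\|_{H^s(Z_l)}\le C\delta\|Y\|_s$ and $\|\gamma\|_{H^s}\le\Mo\delta^2$. Hence, on this ball, \eqref{eq:G} yields
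$$\|\mathcal F(Y)\|_s\le\Mo\delta,\qquad\|D\mathcal F(Y)\|_{X_s\to X_s}+\|D\mathcal F(Y)\|_{X_0\to X_0}\le\Mo\delta^{3/4}.$$
The bound on $X_0$ uses only the sup norms of the coefficients. So for $j\ge j(s)$ the map $\mathcal F$ is a contraction of the ball, and its fixed point satisfies $\|Y\|_s\le\Mo\delta$. By uniqueness in $X_4$, the fixed point does not depend on $s$.

It is in fact smooth for every $j\ge j(4)$. Indeed, the Picard iterates starting from $0$ are smooth, and derivatives commute with $\nabla^2\Delta^{-1}$ and with integration in time. For $|\nu|=s+1\ge5$, the chain rule, Moser's inequality and the embedding $H^4(\R^4)\subset C^1$ give
$$\|\partial^\nu\mathcal F(Y)\|_0\le\|D\mathcal F(Y)\partial^\nu Y\|_0+C(j,s,\|Y\|_s)\le\tfrac12\|\partial^\nu Y\|_0+C(j,s,\|Y\|_s).$$
By induction on $s$, the iterates are bounded in every $X_s$.

The bounds \eqref{eq:bounds} now follow from $\|Y\|_s\le\Mo\delta$ and $\pi=\gamma\,(m,h)(\sigma,z)$. On $Z_l$, the equation $g=\chi G$ means that $\Phi(\sigma,z)=-(1-\chi)G$, while $G=\delta\,n_a:\sigma_a+O(\Mo\delta^2)$ with $n_a:\sigma_a>0$. This proves \eqref{eq:steer} on $Z_l$. In $B\setminus\frac12B$ the functions $\chi$, $p$ and $z$ vanish, and the distance to $\supp g$ is at least $r^2/4$. There
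$$|\nabla w|\le Cr^{-6}\|g(t)\|_{L^1}\le Cr^{-6}\delta\,r^{38}=o(\delta),$$
and \eqref{eq:steer} follows from \eqref{eq:margin}. The claim is proved.

\step{Step 3: The two motions.}
Fix a large integer $j_0$ and work on the time interval $[1/j_0-T,1/j_0]$. We need a background displacement $\bar u$ whose stress $\bar\sigma=\A\E\bar u$ is bounded, takes values in $\K$, and satisfies, for $j\ge j_0$,
\begin{equation}\label{eq:back}
\bar\sigma\in(1-\delta_{j+1})\K\ \text{ for }t\in I_j,\qquad\bar\sigma=(1-\delta_j)\sigma_{a(l)}\ \text{ on }B_j\times\supp\eta_l .
\end{equation}
Let $V_a$ be the field that Lemma~\ref{lem:plateau} associates with $\sigma_a$.

If the amplifier is simple, take $\bar u=\beta(t)\,\varrho\,V_1(x/\varrho)$, with $\varrho>0$ fixed so small that the support lies in $\Omega$. The function $\beta$ vanishes for $t\le-T/4$ and rises smoothly to $1$, which it reaches before $t=0$. On the first half of $I_j$ it passes monotonically from $1-\delta_{j+1}$ to $1-\delta_j$ along a fixed profile, and it is constant on the second half. Since $j^s\delta_j\to0$ for all $s$, the function $\beta$ is smooth at $0$. Hence $\bar u\in C^\infty$.

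Otherwise $c=0$, and we take
$$\bar u=\sum_{j\ge j_0}\sum_l(1-\delta_j)\,\beta_l(t)\,r_j^2\,V_{a(l)}\big((x-x_j)/r_j^2\big),$$
where $\beta_l$ depends on $j$. At most one term is nonzero at a given time. The slots have length of order $j^{-4}$, so $\|\partial_t^s\bar u(t)\|_{H^2}\le C_sj^{4s}r_j$ on $I_j$. Hence $\bar u$ is $C^\infty$ in time with values in $H^2$, and it is smooth away from $(x,t)=(0,0)$.

By \eqref{eq:bounds}, the following sums over $j\ge j_0$ converge in every $H^s(\R^4)$:
$$w=\sum w_j,\qquad\gamma=\sum\gamma_j,\qquad(q,\zeta)=\sum\pi_j .$$
The \emph{plastic motion} and the load are defined by
$$u=\bar u+w,\qquad(p,z)=\int_{-\infty}^t(q,\zeta)\de t',\qquad\sigma=\A(\E u-p),\qquad f=\ddot u-\diver\sigma .$$
The balls $B_j$ are disjoint, so on $B_j\times\supp\eta_l$ these fields coincide with those in \eqref{eq:sigma}. By \eqref{eq:steer}, the evolution laws for $p$ and $z$ and the condition $\gamma\Phi=0$ hold everywhere.

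Let $(v,\tau)$ solve \eqref{eq:lin} with source $q$. The \emph{elastic motion} is
$$u'=u-\int_{-\infty}^tv\de t',\qquad p'=0,\qquad z'=0 .$$
By \eqref{eq:lin}, its stress is $\sigma'=\A\E u'=\sigma-\tau$, and $\ddot u'-\diver\sigma'=f$. The pair $(v,\tau)$ is smooth and supported in $\{t\ge0,\ |x|\le2r_{j_0}+c_P/j_0\}$. For large $j_0$, both motions therefore have the required regularity and support, after a translation of time. It remains to prove that
\begin{equation}\label{eq:goal}
\Phi(\sigma,z)\le0,\qquad\Phi(\sigma-\tau,0)\le0,\qquad\tau\not\equiv0 .
\end{equation}
The two inequalities are clear for $t\le0$. The estimates below are uniform in $j_0$.

\step{Step 4: The sign of the stress difference.}
We show that at every point of $\supp\chi_j$ with $t\in J_l$ and $i=i(l)$,
\begin{equation}\label{eq:sign}
n_a:\tau\ge\tfrac15\epsilon_0\,\alpha_j\Lambda_i,\qquad|\tau|\le C\alpha_j\Lambda_i,\qquad|z|=o(\alpha_j\Lambda_i).
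\end{equation}
By causality, $\tau=\sum_{j'\ge j}\T[q_{j'}]$ at such a point $(x,t)$.

Consider first the earlier sheets. If $j'>j$ and $(x',t')\in\supp q_{j'}$, then $r_j/4\le|x-x'|\le2r_j$ and $t-t'\ge1/(2j(j+1))$. So Lemma~\ref{lem:residual}(i) applies for large $j$. For $j'=j+1$ we have $\Gamma(x-x')=r_{j+1}^{-3}(\Gamma(\ee)+o(1))$. By \eqref{eq:alpha}, \eqref{eq:mass} and \eqref{eq:bounds},
$$\T[q_{j+1}]=r_{j+1}^{-3}\alpha_{j+1}\mathfrak m_{j+1}(\tau_*+o(1))=\alpha_j(\tau_*+o(1)).$$
The sheets $j'\ge j+2$ contribute at most $Cr_j^{-3}\sum_{j'\ge j+2}r_{j'}^3\alpha_{j'-1}=o(\alpha_j)$.

For the current sheet, $\T[q_j-\bar q_j]=o(\alpha_j)$ by \eqref{eq:energy} and \eqref{eq:bounds}. Up to time $t$ the weights are at most $C\Lambda_i$. The size of $\rho_l$, and each derivative $D$, contribute a factor at most $Cjr_j^{-3}$. Since the sheet has volume less than $r_j^{32}$,
$$\|D^\nu\bar q_j\|_{L^2(\R^3)}\le C\alpha_j\Lambda_i\,(jr_j^{-3})^5\,r_j^{16}=o(\alpha_j\Lambda_i)\qquad(|\nu|\le4).$$
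Lemma~\ref{lem:sheet} therefore gives
$$\tau=\alpha_j\big(\tau_*-\Q\varpi+o(\Lambda_i)\big),\qquad\varpi=\alpha_j^{-1}\int_{t_j}^t\bar q_j(y,t')\de t' .$$

If $l=0$, then $\varpi=sm_0$ with $0\le s\le\theta_0$, and \eqref{eq:amp2} gives $n_0:(\tau_*-\Q\varpi)\ge\epsilon_0$. If $l\ge1$, then $y\in\supp\tilde\psi_i$, so $\psi_{i'}(y)=1$ for all $i'<i$. Hence
$$\varpi=\theta_0m_0+(\Lambda_{i-1}-1)\bar m+\kappa\Lambda_{i-1}(s_1\theta_1m_1+s_2\theta_2m_2)\quad\text{with }s_1,s_2\in[0,1].$$
By \eqref{eq:amp3}, \eqref{eq:amp1} and \eqref{eq:kappa},
$$n_a:(\tau_*-\Q\varpi)\ge\epsilon_0+(\Lambda_{i-1}-1)\epsilon_0-\tfrac12\epsilon_0\Lambda_{i-1}\ge\tfrac14\epsilon_0\Lambda_i .$$
This proves the first two assertions in \eqref{eq:sign}. The third concerns only $k>0$, in which case $c\ne0$. A fixed point $x$ then stays in the moving sheet for a time at most $4r_j^{32}/|c|$. So $|z|\le C\alpha_j\Lambda_i\,jr_j^{-3}\,r_j^{32}$, as required.

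\step{Step 5: The stress constraints.}
Let $t\in I_j$. By \eqref{eq:energy} and \eqref{eq:bounds}, uniformly in $x$,
\begin{equation}\label{eq:tiny}
|\tau|+|p|+|z|\le\Mo\alpha_j=o(\delta_{j+1}).
\end{equation}
We distinguish three regions.

Outside $B_j\times\bigcup_l\supp\eta_l$ we have $\sigma=\bar\sigma-\A p$, and $\Phi(\bar\sigma,0)\le\delta_{j+1}\Phi(0,0)$ by \eqref{eq:back} and \eqref{eq:margin}. Since $\Phi$ is locally Lipschitz, \eqref{eq:tiny} gives both inequalities in \eqref{eq:goal}.

Inside that set but outside $\supp\chi_j$, we have $\Phi(\sigma,z)\le-c_0\delta_j$ by \eqref{eq:steer}, and \eqref{eq:tiny} applies again.

On $\supp\chi_j$ we have $\Phi(\sigma,z)\le0$ by \eqref{eq:steer}, and $(\sigma,z)=(\sigma_a,0)+o(1)$. The mean value theorem and \eqref{eq:sign} give
$$\Phi(\sigma-\tau,0)=\Phi(\sigma,z)-n_a:\tau+o(|\tau|)+O(|z|)<0 .$$

Finally, $\tau\not\equiv0$ by \eqref{eq:sign}. So \eqref{eq:goal} holds when $j_0$ is large.
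\end{proof}

\subsection{Proofs of Theorems \ref{thm:smooth} and \ref{thm:iff}}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We first show that (b) implies $n:\Q_{c_P,\xi}m<0$ for some $\xi$. Otherwise, by \eqref{eq:QP}, the product of the quadratic forms of $\A n$ and $\A m$ is nonnegative. The first form is nondegenerate and indefinite, so it changes sign across its null cone, and the second must vanish on that cone. In suitable coordinates the first form is $\pm(\xi_1^2+\xi_2^2-\xi_3^2)$. A quadratic form vanishing at all points $(\cos\phi,\sin\phi,1)$ is a multiple of it. So $m$ is a multiple of $n$, contrary to (b).

In both cases we thus have a mode with $n:\Q_{c,\xi}m<0$, and $c\ne0$ if $k>0$. Since $n:\A m>0$ and $\Q_{c,\xi}\ge0$, the matrices $n$ and $m$ are linearly independent. Lemma~\ref{lem:residual}(ii) provides $\ee$ with $n:\Gamma(\ee)m>0$. Taking $\theta_0=0$ and $\theta_1=\theta_2=\frac12$, we obtain a simple amplifier, and Proposition~\ref{prop:cascade} applies.
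\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (a), and let $(v,\tau)$ be the difference of the velocities and stresses of two strong solutions. Normality gives $\tau:(\dot p_1-\dot p_2)\ge0$, so
$$\frac12\frac{\de}{\de t}\int_\Omega\big(|v|^2+\A^{-1}\tau:\tau\big)\de x=-\int_\Omega\tau:(\dot p_1-\dot p_2)\de x-\int_{\partial\Omega}Sv\cdot v\de\mathcal H^2\le0 .$$
This is the classical proof of (b). From now on, assume that (a) fails.

\step{Step 1: Reduction.}
The Gauss map of a compact, smooth, strictly convex body is a homeomorphism onto the unit sphere. The condition $\det(\A n)\ne0$ is open and dense in the unit sphere of $\M$, and also in that of the deviators. So regular states are dense in $\partial\K$, and there is a regular state $\sigma_1$ at which $n_1$ and $m_1$ are linearly independent.

If $\A n$ is indefinite at some regular state where normality fails, we conclude by Theorem~\ref{thm:smooth}(b). This covers class (II). We may therefore assume that $\K$ is of class (I), and that normality holds at every regular state where $\A n$ is indefinite. Let
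$$\mathcal U=\{q\in\M:\A q\text{ is invertible and indefinite}\}.$$
As $\K$ is bounded, each $q\in\mathcal U$ is a positive multiple of both $n$ and $m$ at some regular state. Conditions \eqref{eq:amp} are unaffected if $n_a$ is multiplied by a positive number, or if $m_a$ and $\theta_a$ are multiplied by reciprocal positive numbers. Hence, in building an amplifier, we may choose $n_2=m_2$ and $n_0=m_0$ freely in $\mathcal U$, with $\theta_0=\theta_1=\theta_2=1$.

\step{Step 2: The alternating pair.}
There is $\xi\in\Sp$ for which $\hat n_1$ and $\hat m_1$ are linearly independent. Otherwise the quadratic forms of $n_1$ and $m_1$ would be linearly dependent on every plane. This would give $(n_1x\cdot x)(m_1x'\cdot x')=(n_1x'\cdot x')(m_1x\cdot x)$ for all $x,x'$, and $n_1,m_1$ would be dependent.

We use the mode $(0,\xi)$ and write $(q,q')=q:\Q q'$. By \eqref{eq:Q0} this depends only on $\hat q,\hat q'$, and it is a scalar product on in--plane matrices. So there is an in--plane matrix $\omega$ with $(n_1,\omega)<0<(m_1,\omega)$. Multiplying it by a small positive number, we also have $(\omega,\omega)<(m_1,\omega)$.

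Fix a unit vector $v\perp\xi$ and let $\varsigma=v\odot\xi$. Then $\Q\varsigma=0$, and $\A\varsigma=2\mu\varsigma$ is indefinite. Put
$$n_2=m_2=\omega-\hat m_1+R\,\varsigma .$$
The in--plane part of $\bar m=m_1+m_2$ is $\omega$. Hence
$$(n_1,\bar m)=(n_1,\omega)<0,\qquad(n_2,\bar m)=(\omega,\omega)-(m_1,\omega)<0,$$
which is \eqref{eq:amp1}. For large $R$ the matrix $\A n_2$ is indefinite. A small perturbation puts $n_2$ in $\mathcal U$ and preserves \eqref{eq:amp1}. In particular $\bar m\ne0$.

\step{Step 3: The starting state.}
By Lemma~\ref{lem:residual}(ii) there is $\ee$ such that $\tau_*=\Gamma(\ee)\bar m$ satisfies $\varsigma:\tau_*>0$. Put
$$n_0=m_0=R_1\bar m+R_2\,\varsigma,\qquad\text{so that}\quad\Q m_0=R_1\Q\bar m .$$
By \eqref{eq:amp1}, condition \eqref{eq:amp3} holds if $R_1$ is large, whatever $R_2$ is. For $0\le s\le1$,
$$n_0:(\tau_*-s\Q m_0)=R_2\,\varsigma:\tau_*+R_1\,\bar m:\tau_*-sR_1^2(\bar m,\bar m).$$
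If $R_2$ is now taken large, this is positive and $\A n_0$ is indefinite. A last small perturbation puts $n_0$ in $\mathcal U$. We have built an amplifier, and Proposition~\ref{prop:cascade} completes the proof.
\end{proof}

\section{Uniqueness of smooth solutions}\label{sec:uni}

We now show that the singular point allowed in Theorem~\ref{thm:iff} cannot always be removed. We consider flow rules whose deviation from normality is purely volumetric, as is usual in geomechanics.

\begin{theorem}\label{thm:unique}
Let $k=0$, let $\K$ be of class {\rm(I)} with unit outer normal $n$, and let $m=n+\beta\I$, with $\beta\in C^\infty(\partial\K)$ and $n:\A m>0$. Suppose that, at every point of $\supp\beta$,
\begin{equation}\label{eq:pos}
n:\Q_{0,\xi}m>0\quad\text{and}\quad n:\Q_{c_P,\xi}m>0\qquad\text{for all }\xi\in\Sp .
\end{equation}
Then two solutions $(u,p)\in C_c^\infty(\R^3\times[0,T])$ of \eqref{eq:intro} with the same load and the same initial data coincide.
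\end{theorem}

\begin{remark}
By \eqref{eq:QP} and \eqref{eq:Q0}, condition \eqref{eq:pos} holds for every small $\beta$ supported near a point where $n$ is a multiple of $\I$. So every $\K$ of class (I) carries non--associated flow rules for which smooth solutions are unique, although strong solutions are not. Conversely, if one of the quantities in \eqref{eq:pos} is negative somewhere, then it is negative at a regular state, and Theorem~\ref{thm:smooth}(a) applies. For these flow rules, only the borderline case of equality remains undecided for smooth solutions.
\end{remark}

\begin{proof}
We construct a pseudodifferential symmetrizer that maps the flow direction exactly to the normal. Write $\bn=(0,\A n)$, $\bmm=(0,\A m)$ and $H=\langle\bn,\bmm\rangle=n:\A m$. Adjoints and tensor products refer to $\langle\cdot,\cdot\rangle$.

\step{Step 1: The symbol.}
Abbreviate $P_c=P_{c,\xi}$. Condition \eqref{eq:pos} holds in a neighbourhood of $\supp\beta$ in $\partial\K$. There we define
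$$\Sigma(\sigma,\xi)=\mathrm{Id}+\sum_{c\in\{0,\pm c_P\}}\left(\frac{P_c\bn\otimes P_c\bn}{\langle P_c\bn,P_c\bmm\rangle}-\frac{P_c\bmm\otimes P_c\bmm}{|P_c\bmm|^2}\right).$$
This equals the identity where $\beta=0$, so it extends by the identity to a smooth function on $\partial\K\times\Sp$. It is symmetric and preserves each eigenspace of $A_\xi$, so it commutes with $A_\xi$. It is positive definite by \eqref{eq:pos} and the Cauchy--Schwarz inequality. The vector $(0,\A\I)$ is orthogonal to the shear eigenspaces, so $P_{\pm c_S}\bmm=P_{\pm c_S}\bn$. It follows that $\Sigma\bmm=\bn$. With $\Pi=\mathrm{Id}-\bmm\otimes\bn/H$, this gives
\begin{equation}\label{eq:split}
\Sigma=\frac{\bn\otimes\bn}H+\Pi^*\Sigma\,\Pi,\qquad\Pi\bmm=0 .
\end{equation}
Extend $n$, $m$ and $\Sigma$ to a tubular neighbourhood of $\partial\K$ by the nearest point projection. Let $0\le\vartheta\le1$ be a cut--off supported in this neighbourhood and equal to $1$ near $\partial\K$. Let $\tilde\Sigma$ be a smooth symmetric function on $\M\times\Sp$ that equals $\Sigma$ over $\supp\vartheta$ and satisfies $\tilde\Sigma\ge2\epsilon>0$.

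\step{Step 2: The operator.}
Let $\sigma_1,\sigma_2$ be the stresses of the two solutions, and $\gamma_1,\gamma_2$ their multipliers, which are bounded. From now on $\vartheta$, $\bn$, $\bmm$, $H$, $\Pi$ and $\tilde\Sigma$ are evaluated at $\sigma_1(x,t)$. Let $\mathcal B(t)$ be the pseudodifferential operator whose symbol is $(\tilde\Sigma-\epsilon)^{1/2}$, extended homogeneously of degree $0$ in $\xi$ and cut off near $\xi=0$. Set
$$\mathcal S(t)=1-\vartheta^2+\vartheta^2\,\frac{\bn\otimes\bn}H+\vartheta\,\Pi^*(\mathcal B^*\mathcal B+\epsilon)\,\Pi\,\vartheta .$$
This operator is self--adjoint on $L^2$. It is uniformly positive, since $|\langle\bn,W\rangle|^2+|\Pi W|^2$ controls $|W|^2$. By \eqref{eq:split} its principal symbol is $1-\vartheta^2+\vartheta^2\Sigma$, which commutes with $A_\xi$. Operators of order $0$ are bounded on $L^2$, and the principal symbol of a product is the product of the principal symbols \cite{Tay}. Hence $\mathcal S$, $\partial_t\mathcal S$ and the commutator $[\mathcal S,\sum_iA_i\partial_i]$ are bounded on $L^2$, uniformly in $t$. Finally, $\Pi\bmm=0$ gives the exact identity
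\begin{equation}\label{eq:exact}
\mathcal S(\ell\,\bmm)=\ell\,\bn\quad\text{for every scalar $\ell\in L^2$ that vanishes where $\vartheta\ne1$.}
\end{equation}

\step{Step 3: The energy estimate.}
Let $W=(\dot u_1-\dot u_2,\tau)$ with $\tau=\sigma_1-\sigma_2$, and let $\ell=(\gamma_1-\gamma_2)\mathbf 1_{\{\vartheta=1\}}$. Where $\vartheta\ne1$ we have $\gamma_1=0$, and either $\gamma_2=0$ or $|\tau|$ is bounded below. Since $m$ is Lipschitz,
$$\partial_tW+\sum_iA_i\partial_iW=-\ell\,\bmm+O(|W|).$$
By the convexity of $\K$, we have $\gamma_1\,n(\sigma_1):\tau\ge0$ and $\gamma_2\,n(\sigma_2):\tau\le0$. As $n$ is Lipschitz, $\ell\,n(\sigma_1):\tau\ge-C|\tau|^2$. Using \eqref{eq:exact} and the bounds of Step~2, we obtain
$$\frac{\de}{\de t}(\mathcal SW,W)_{L^2}\le C\|W\|_{L^2}^2-2\int_{\R^3}\ell\,n(\sigma_1):\tau\de x\le C(\mathcal SW,W)_{L^2}.$$
Gronwall's lemma gives $W=0$. Hence $u_1=u_2$ and $p_1=p_2$.
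\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G. Anzellotti and S. Luckhaus, Dynamical evolution of elasto-perfectly plastic bodies, \emph{Appl. Math. Optim.} 15 (1987), 121--140.

\bibitem{BC} J.-F. Babadjian and V. Crismale, Dissipative boundary conditions and entropic solutions in dynamical perfect plasticity, \emph{J. Math. Pures Appl.} 148 (2021), 75--127; arXiv:1912.06106.

\bibitem{BFM} J.-F. Babadjian, G. A. Francfort and M. G. Mora, Quasi-static evolution in nonassociative plasticity: the cap model, \emph{SIAM J. Math. Anal.} 44 (2012), 245--292.

\bibitem{BMi} J.-F. Babadjian and C. Mifsud, Hyperbolic structure for a simplified model of dynamical perfect plasticity, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 761--815.

\bibitem{BMo} J.-F. Babadjian and M. G. Mora, Approximation of dynamic and quasi-static evolution problems in elasto-plasticity by cap models, \emph{Quart. Appl. Math.} 73 (2015), 265--316.

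\bibitem{Bal} P. Ballard, The dynamics of discrete mechanical systems with perfect unilateral constraints, \emph{Arch. Ration. Mech. Anal.} 154 (2000), 199--274.

\bibitem{Bass} R. Bass, Two results from Mandelbaum's paper: ``The dynamic complementarity problem'', arXiv:2407.00833.

\bibitem{BD} R. M. Brannon and W. J. Drugan, Influence of non-classical elastic-plastic constitutive features on shock wave existence and spectral solutions, \emph{J. Mech. Phys. Solids} 41 (1993), 297--330.

\bibitem{DLS} B. Despr\'es, F. Lagouti\`ere and N. Seguin, Weak solutions to Friedrichs systems with convex constraints, \emph{Nonlinearity} 24 (2011), 3055--3081.

\bibitem{Dru} D. C. Drucker, On uniqueness in the theory of plasticity, \emph{Quart. Appl. Math.} 14 (1956), 35--42.

\bibitem{Esh} J. D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, \emph{Proc. Roy. Soc. London Ser. A} 241 (1957), 376--396.

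\bibitem{GG} M. Gordon and F. X. Garaizar, Wave speeds for an elastoplastic model for two-dimensional deformations with a nonassociative flow rule, \emph{Quart. Appl. Math.} 57 (1999), 245--259.

\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} 24 (1957), 627--646.

\bibitem{Man} J. Mandel, Conditions de stabilit\'e et postulat de Drucker, in \emph{Rheology and Soil Mechanics}, Springer, 1966, 58--68.

\bibitem{PBB} T. Pu\v cik, R. M. Brannon and J. Burghardt, Nonuniqueness and instability of classical formulations of nonassociated plasticity, I: Case study, \emph{J. Mech. Mater. Struct.} 10 (2015), 123--148.

\bibitem{RR} J. W. Rudnicki and J. R. Rice, Conditions for the localization of deformation in pressure-sensitive dilatant materials, \emph{J. Mech. Phys. Solids} 23 (1975), 371--394.

\bibitem{SR} I. S. Sandler and D. Rubin, The consequences of non-associated plasticity in dynamic problems, in \emph{Constitutive Laws for Engineering Materials: Theory and Applications}, Elsevier, 1987, 345--352.

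\bibitem{Sch} M. Schatzman, A class of nonlinear differential equations of second order in time, \emph{Nonlinear Anal.} 2 (1978), 355--373.

\bibitem{SV} U. Stefanelli and A. Vikelis, Quasistatic nonassociative plasticity at finite strains, arXiv:2411.14316.

\bibitem{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SY} T. B. Stoughton and J. W. Yoon, On the existence of indeterminate solutions to the equations of motion under non-associated flow, \emph{Int. J. Plasticity} 24 (2008), 583--613.

\bibitem{Tay} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{VP} K. C. Valanis and J. F. Peters, Ill-posedness of the initial and boundary value problems in non-associative plasticity, \emph{Acta Mech.} 114 (1996), 1--25.

\end{thebibliography}

\end{document}
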